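\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{A classification of good Artin--Schreier towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassa and Beelen showed that the equation $y^q+y=\gamma x^q/(x^{q-1}+1)$ defines an optimal tower for every nonzero $\gamma\in\overline{\FF}_q$. We extend their theorem to a classification. Consider the recursive towers $\varphi(y)=\psi(x)$ with $\varphi$ additive of degree $q\ne2,3,5,7$, where $\psi$ is any separable rational function if $q$ is prime, and any Galois one otherwise. The good ones form exactly two families: the towers of Bassa and Beelen, and a new family with limit $2/(q^2-2)$. In particular the former are the only optimal ones. For $q=3$ the new family contains an optimal tower over $\FF_9$. We also show, for every prime degree, that two of the three kinds of equations left open by Beelen, Garcia and Stichtenoth never give a good tower.
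\end{abstract}

\section{Introduction}

The limit of a tower of function fields $(F_n)_{n\ge0}$ over a finite field $K$ is $\lim N(F_n)/g(F_n)$, where $N$ denotes the number of rational places and $g$ the genus. By a theorem of Drinfeld and Vladut \cite{dv} it is at most $\sqrt{|K|}-1$. The tower is called good if its limit is positive, and optimal if this bound is reached. The first optimal examples came from modular curves \cite{ihara}. Later Garcia and Stichtenoth found that such towers can be obtained by iterating a single equation. We refer to \cite{survey} for an account of these developments.

In \cite[Theorem 1]{bb}, Bassa and Beelen proved that for each nonzero $\gamma\in\overline{\FF}_q$ the equation
\begin{equation}\label{eq:bb}
y^q+y=\gamma\cdot\frac{x^q}{x^{q-1}+1}
\end{equation}
recursively defines an optimal tower over the quadratic extension of $\F(\gamma)$, and that so does the equation $y(y+1)^{q-1}=\gamma^{q-1}x^q/(x+1)^{q-1}$. The second tower is a subtower of the first and consists of reductions of the Drinfeld modular curves $X_0(T^n)$; see also \cite{bb2}. For $\gamma=1$ these are the towers of \cite{gs} and \cite{elkies}.

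In this paper we ask which other equations of Artin--Schreier type give good towers. Let $p$ be the characteristic of $K$ and $k$ its algebraic closure. Let $\varphi\in K[y]$ be a separable additive polynomial of degree $q>1$, and let $\psi\in K(x)$ have nonzero derivative. Put $F_0=K(x_0)$ and $F_{n+1}=F_n(x_{n+1})$ with $\varphi(x_{n+1})=\psi(x_n)$. We say that
\begin{equation}\label{eq:as}
\varphi(y)=\psi(x)
\end{equation}
\emph{defines a tower} if $[kF_{n+1}:kF_n]=q$ for all $n$ and $g(F_n)\to\infty$. Replacing $(\varphi,\psi)$ by $(\mu\circ\varphi\circ\mu',\mu\circ\psi\circ\mu')$ with $\mu,\mu'\in\PGL_2(k)$ gives an \emph{equivalent} equation, which has the same tower after a finite extension of $K$. We work under the following assumption:
\begin{equation}\tag{H}
q \text{ is a prime, or the extension } k(x)/k(\psi) \text{ is Galois.}
\end{equation}

The classification of such towers was begun by Beelen, Garcia and Stichtenoth. For prime degree they showed in \cite{bgs1} that at most three kinds of equations can give a good tower. These are distinguished by the position of a totally ramified point of $\psi$, which can be a finite point that is not a pole, a finite pole, or the point at infinity. Normal forms for equations with Galois steps were given in \cite{bgs2}. These results are necessary conditions, and they do not decide which of the remaining equations are good. Our main result, proved in Section~\ref{sec:class}, does so.

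\begin{theorem}\label{thm:main}
Let $q\ge4$ and assume {\rm(H)}. If $q=5$ or $q=7$, assume also that $\psi(\infty)=\infty$. Then Equation~\eqref{eq:as} defines a good tower over some finite extension of $K$ if and only if it is equivalent to Equation~\eqref{eq:bb} with $\gamma\in k^*$, or to
\begin{equation}\label{eq:new}
y^q+y=\frac{x^{q-1}+1}{\gamma x^q+x^{q-1}+1}\qquad\text{with }\gamma\in\F^*.
\end{equation}
Over every finite field containing a suitable fixed one, the limit equals $|\F(\gamma)|-1$ in the first case and $2/(q^2-2)$ in the second. If the tower is optimal over $K$, then the first case holds and $K$ is the quadratic extension of $\F(\gamma)$.
\end{theorem}

Part of the argument works for all $q$. It eliminates the last two of the three kinds of equations in \cite{bgs1}.

\begin{theorem}\label{thm:types}
Assume {\rm(H)}. If $\psi$ has only one pole, or if $\psi$ is totally ramified at $x=\infty$, then Equation~\eqref{eq:as} does not define a good tower over any finite field.
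\end{theorem}

The restriction $q\ge4$ in Theorem~\ref{thm:main} is necessary. For $q=2$ there is the tower of van der Geer and van der Vlugt \cite{gv}, with limit $3/2$ over $\FF_8$. For $q=3$ one member of the family \eqref{eq:new} has a much larger limit than $2/7$:

\begin{theorem}\label{thm:nine}
The equation
$$y^3+y=\frac{1+x^2}{1+x^2-x^3}$$
defines an optimal tower over $\FF_9$. It is not equivalent to an equation of the form \eqref{eq:bb}.
\end{theorem}

We have not been able to remove the extra assumption for $q=5,7$, nor to classify the good towers for $q=2,3$. Non-Galois functions $\psi$ of composite degree are not treated.

For $q=2$, Equation~\eqref{eq:new} is equivalent to $y^2+y=x/(x^2+x+1)$, which was shown to be good over $\FF_4$ by Chara, Navarro and Toledano \cite{cnt}. For $q>2$ the family appears to be new. It is a wild analogue of the tame towers in \cite{gst,br}, where a Galois cover is likewise twisted by M\"obius maps preserving a finite set. We use the graph of a recursive tower, due to Beelen \cite{beelen} and developed by Hallouin and Perret \cite{hp}. The functional equation attached to a finite component of this graph goes back to Lenstra \cite{lenstra}; for such components and for invariant differentials see also \cite{bellaiche}.

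The proof runs as follows. We first show that a good tower forces certain finite sets to be stable under the Galois groups of both $\varphi$ and $\psi$. Dickson's list of the finite subgroups of $\PGL_2(k)$ is then applied twice, first to the source and then to the target of these maps. The main difficulty is that the rational places may lie over wildly ramified points. This is dealt with in Section~\ref{sec:marked}, and it is where Equation~\eqref{eq:new} comes from.

\section{The splitting locus of a good tower}\label{sec:split}

In this section and the next two, Equation~\eqref{eq:as} defines a good tower over $K$. We regard $\varphi$ and $\psi$ as maps from the $x$-line $Z$ to the $u$-line $X$. Points are $k$-points, and rational means $K$-rational. Let $P\in Z$ be the pole of $x$. The map $\varphi$ is the quotient by a group $G_1$ of translations. It ramifies only at $P$, with different exponent $2q-2$, and $\varphi(P)=\infty$.

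Put $u_i=\varphi(x_i)$, so that $u_{i+1}=\psi(x_i)$. Let $C_n$ be the smooth projective curve with function field $K(u_0,x_0,\dots,x_{n-1})$, and let $N_n$ be its number of rational points. Then $C_{n+j}$ is the normalized fibre product of $u_n:C_n\to X$ and $u_0:C_j\to X$.

If $d=\deg\psi$, the two projections $C_{n+1}\to C_n$ are separable of degrees $q$ and $d$. Hence $N_n\le(|K|+1)\min(q,d)^n$, while $g(C_n)$ grows at least like a multiple of $\max(q,d)^n$. Since the tower is good, we obtain the well-known facts
$$\deg\psi=q,\qquad g(C_n)=O(q^n),\qquad \nu:=\lim_{n\to\infty}N_n/q^n>0.$$

Consider the directed graph whose vertices are the points of $X$, and in which each $z\in Z$ is an edge from $\varphi(z)$ to $\psi(z)$. A point of $C_n$ determines a path of length $n$, and every path arises in this way. A finite set $D\subset X$ is \emph{complete} if $\varphi^{-1}(D)=\psi^{-1}(D)$. We then write $\widetilde D$ for this preimage. A divisor or differential on $X$ is \emph{invariant} if its pullbacks by $\varphi$ and $\psi$ agree. Divisors may have rational coefficients, and finite sets are identified with reduced divisors.

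\begin{lemma}\label{lem:prop}
If $E$ is an invariant divisor of nonzero degree, then every invariant divisor is a multiple of $E$. This only requires that $[kF_{n+1}:kF_n]=q$ for all $n$.
\end{lemma}
\begin{proof}
Otherwise there is a nonconstant $h\in k(X)$ with invariant divisor. Then $(h\circ\psi)/(h\circ\varphi)$ is a constant, hence a root of unity. Replacing $h$ by a power, we get $h(u_i)=h(u_0)$ for all $i$. So $u_i=u_j$ for some $i<j$. This gives $\varphi(x_j-x_i)=0$ and $x_j\in kF_{j-1}$, a contradiction.
\end{proof}

We write $\widehat X_a$ for the completion of $k(X)$ at $a$, and similarly for other curves. Let $L_{a,j}$ be the splitting field of the algebra $\widehat X_a\otimes_{k(u_0)}k(C_j)$ over $\widehat X_a$. Put $L_a=\bigcup_jL_{a,j}$ and $m(a)=[L_a:\widehat X_a]$. If $z$ is an edge from $a$ to $b$, then $\widehat Z_z$ is an extension of both $\widehat X_a$ and $\widehat X_b$. Since $\widehat Z_z\otimes_{\psi}k(C_j)$ is a factor of $\widehat X_a\otimes k(C_{j+1})$, inside a separable closure of $\widehat Z_z$ we have
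\begin{equation}\label{eq:local}
L_a\supseteq\widehat Z_zL_b,\qquad\text{hence}\qquad \frac{m(a)}{e_\varphi(z)}\ge\frac{m(b)}{e_\psi(z)}.
\end{equation}
Here $e_\varphi$ and $e_\psi$ denote ramification indices.

\begin{proposition}\label{prop:S}
Let $S$ be the set of rational $a\in X$ such that $m(a)<\infty$ and all paths starting at $a$ have rational edges. Then the following hold.
\begin{enumerate}
\item We have $\nu\le\sum_{a\in S}1/m(a)$. In particular $S$ is not empty.
\item The set $S$ is complete, and $L_a=L_b$ in \eqref{eq:local} for every edge $z\in\widetilde S$.
\item The invariant divisors are the multiples of $E_S=\sum_{a\in S}m(a)^{-1}[a]$.
\item If $\infty\notin S$, then $\varphi$ and $\psi$ are unramified on $\widetilde S$, we have $E_S=S$, and the limit of the tower is the same over all finite extensions of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an integer $M$. As $X$ has finitely many rational points, we can choose $j$ with the following property: if $a$ is rational, all paths of length $j$ from $a$ are rational and $[L_{a,j}:\widehat X_a]\le M$, then $a\in S$ and $L_{a,j}=L_a$.

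For a rational point $A$ of $C_n$, put $a=u_n(A)$ and let $e$ be the ramification index of $u_n$ at $A$. At most $(|K|+1)q^n/M$ points $A$ have $e>M$. At most $q^jN_n-N_{n+j}=o(q^n)$ of them do not split into $q^j$ rational points of $C_{n+j}$. For each remaining $A$, the paths of length $j$ from $a$ are rational and the completion at $A$ contains $L_{a,j}$. Thus $a\in S$ and $e\ge m(a)$, so there are at most $q^n\sum_{a\in S}1/m(a)$ such points. Letting $n$ and then $M$ tend to infinity gives the first item.

By \eqref{eq:local}, an edge starting in $S$ ends in $S$, and
$$q\sum_{a\in S}\frac1{m(a)}=\sum_{\varphi(z)\in S}\frac{e_\varphi(z)}{m(\varphi(z))}\le\sum_{\varphi(z)\in S}\frac{e_\psi(z)}{m(\psi(z))}\le\sum_{\psi(z)\in S}\frac{e_\psi(z)}{m(\psi(z))}=q\sum_{a\in S}\frac1{m(a)}.$$
So equality holds throughout. This proves the second item and shows that $E_S$ is invariant. The third item follows from Lemma~\ref{lem:prop}.

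If $\infty\notin S$, then $|\widetilde S|=q|S|$, so neither map ramifies on $\widetilde S$. Hence $m=1$ on $S$, and each of the $q^n|S|$ paths of length $n$ in $S$ gives a rational point of $C_n$. Thus $\nu=|S|$. By the third item, $S$ does not change when $K$ is enlarged.
\end{proof}

\section{The ramification locus of a good tower}\label{sec:ram}

From now on we assume (H). We recall that a nontrivial finite $p$-subgroup of $\PGL_2(k)$ has exactly one fixed point, and consists of translations in any coordinate with a pole at this point.

\begin{proposition}\label{prop:R}
The map $\psi$ is the quotient by a group $G_2$ of order $q$. Let $Q$ be its fixed point. There is a finite set $R\subset X$ containing $\infty$ and $\psi(Q)$, and disjoint from $S$ if $\infty\notin S$, for which one of the following holds:
\begin{enumerate}
\item[(a)] $R$ is complete;
\item[(b)] $P\ne Q$, $\psi(Q)\ne\infty$ and $\varphi^{-1}(R)\setminus\{P\}=\psi^{-1}(R)\setminus\{Q\}$.
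\end{enumerate}
\end{proposition}
\begin{proof}
Let $q^n\delta_n(b)$ be the degree of the part of the different of $u_n:C_n\to X$ lying over $b$. The sequence $\delta_n(b)$ is nondecreasing. Its limit $\delta(b)$ satisfies $\sum_b\delta(b)<\infty$, since $g(C_n)=O(q^n)$. Write $d_\psi$ for the different exponent of $\psi$. As $\varphi$ is unramified outside $P$, transitivity of the different gives
\begin{equation}\label{eq:delta}
q\,\delta(b)\ge\sum_{\psi(z)=b}d_\psi(z)+\sum_{\psi(z)=b,\ z\ne P}\delta(\varphi(z)).
\end{equation}

Let $D$ be the set of vertices $b\neq\infty$ from which no path leads to $\infty$. Each has $q$ outgoing edges, all ending in $D$. Summing \eqref{eq:delta} over $D$ shows that $D$ contains no branch point of $\psi$. So from every branch point there is a path to $\infty$, possibly of length zero. A shortest such path does not use the edge $P$.

Choose $\epsilon>0$ so small that the finite set $R=\{b:\delta(b)\ge\epsilon\}$ contains all branch points of $\psi$, and also $\psi(P)$ in case $\delta(\psi(P))>0$. If $\infty\notin S$, then $\delta$ vanishes on $S$ and $R\cap S=\emptyset$. Put $h=\min(\delta,\epsilon)$ and
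$$\Delta(b)=q\,h(b)-\sum_{\psi(z)=b,\ z\ne P}h(\varphi(z)).$$
Then $\Delta\ge0$ by \eqref{eq:delta}. With $n_b=|\psi^{-1}(b)\setminus\{P\}|$ we have
\begin{equation}\label{eq:flux}
\sum_b\Delta(b)=q\,h(\infty)\le q\epsilon,\qquad \Delta(b)\ge(q-n_b)\epsilon\quad\text{for }b\in R.
\end{equation}
In the last inequality, equality holds only if all edges other than $P$ that end at $b$ start in $R$. Put $\rho=\sum_z(e_\psi(z)-1)$. There are two cases.

\emph{Case 1: $\delta(\psi(P))>0$.} Then \eqref{eq:flux} gives $\rho+1\le q$.

\emph{Case 2: $\delta(\psi(P))=0$.} Then $\psi$ is unramified at $P$, and \eqref{eq:flux} gives $\rho\le q$. The maps $x_n:C_{n+1}\to Z$ are unramified over $P$, so all ramification indices of $u_n:C_n\to X$ over $\infty$ divide $q$. On the other hand, extending a path by an edge $z\ne P$ multiplies the ramification index over its last vertex by $e_\psi(z)$. Following a path from a branch point to $\infty$, we see that every $e_\psi(z)$ divides $q$, and that $e_\psi(z)=q$ implies $\delta(\varphi(z))=0$.

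Now suppose $q=p$. If $p=2$, then $\psi$ has one ramified point by the Riemann--Hurwitz formula. If $p>2$, then $\rho\le p<2p-2$, so $\psi$ is wildly, hence totally, ramified somewhere. In both cases above there is no room for a second ramified point. In suitable coordinates $\psi$ is therefore a polynomial of degree $p$ with constant derivative, and so it is Galois. Together with (H), this proves the first assertion. In particular $\rho=q-1$.

In Case 1 all inequalities in \eqref{eq:flux} are now equalities. Hence $\infty\in R$ and $\psi^{-1}(R)\subseteq\varphi^{-1}(R)$. Both sets have $q(|R|-1)+1$ elements, so (a) holds.

In Case 2 we have $P\ne Q$ and $\Delta(\psi(Q))=q\epsilon$. Hence $\infty\in R$ and $\Delta$ vanishes at all other vertices. So $\psi^{-1}(R)\setminus\{Q\}\subseteq\varphi^{-1}(R)\setminus\{P\}$, and counting gives equality. If $\psi(Q)=\infty$, then $x_1:C_2\to Z$ would be a connected unramified cover of degree $q$ of the projective line, which is impossible. So (b) holds.
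\end{proof}

We will use logarithmic differentials. For a divisor $D$ on $X$ with integer coefficients and degree divisible by $p$, let $\eta_D$ be the differential with at most simple poles whose residues are the coefficients of $D$ modulo $p$. It is invariant if $\varphi^*D\equiv\psi^*D\pmod p$.

Let $D'$ be a complete set containing $\infty$. Counting $\widetilde{D'}$ shows that $\psi(Q)\in D'$. For any nonzero differential $\eta$ we have $\varphi^*(\dv(\eta)+2D')=\dv(\varphi^*\eta)+2\widetilde{D'}$, and likewise for $\psi$. Therefore
\begin{equation}\label{eq:eta}
\eta\ne0\text{ invariant}\quad\Longrightarrow\quad\dv(\eta)+2D'\text{ is a multiple of }E_S.
\end{equation}

\begin{corollary}\label{cor:etale}
Suppose that $\infty\notin S$. Then $P\ne Q$ and $\psi(Q)\ne\infty$. If $q>2$, then there is a complete set containing $\infty$ and disjoint from $S$, and $p$ does not divide $|S|$.
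\end{corollary}
\begin{proof}
If $P=Q$, then $R$ is complete and is an invariant divisor. If $\psi(Q)=\infty$, then $R$ is complete and $qR-(q-1)[\infty]$ is invariant. Neither divisor is a multiple of $S$, so these cases cannot occur.

Let $q>2$ and suppose that (b) holds. Choose integers $c,c'$, not both divisible by $p$, such that $p$ divides the degree of $D=cR+c'S$. Then $\eta_D$ is nonzero and invariant. Since $\psi^*\eta_D$ has order at least $q-2>0$ at $Q$, the differential $\eta_D$ vanishes at $\varphi(Q)$. Similarly it vanishes at $\psi(P)$. These two points are not in $S$, because $S$ is complete. Along any edge other than $P$ and $Q$, the order of $\eta_D$ and membership in $R$ and in $S$ are preserved. Adding to $R$ the zeroes of $\eta_D$ outside $S$ therefore gives a complete set.

So in either case we have a complete set $D'$ as required. If $p$ divided $|S|$, then $\eta_S$ would be invariant and regular on $D'$, contradicting \eqref{eq:eta}.
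\end{proof}

\section{The marked $u$-line}\label{sec:marked}

We need Dickson's classification in the following form; see \cite[Theorems B and C]{faber}. A finite subgroup of $\PGL_2(k)$ without a fixed point is dihedral, or isomorphic to $A_4$ (with $p\ne2$), $S_4$ or $A_5$, or conjugate to $\PSL_2(\FF_\ell)$ or $\PGL_2(\FF_\ell)$ for a power $\ell$ of $p$. If its Sylow $p$-subgroups have order $\ell\ge4$, then the last alternative holds with this $\ell$.

To treat the case $\infty\in S$ we keep track of the fields $L_a$.

\begin{definition}
A marked line is a projective line $Y$ over $k$, together with a finite set of marked points and a finite Galois extension $L_a/\widehat Y_a$ for each marked point $a$. A morphism $\pi:Y\to Y'$ of marked lines is a separable map such that $a$ is marked exactly when $\pi(a)$ is, and in that case $L_a\cong L_{\pi(a)}$ over $\widehat{Y'}_{\pi(a)}$.
\end{definition}

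By Proposition~\ref{prop:S}, the lines $X$ and $Z$ are marked at $S$ and $\widetilde S$, with $L_z=L_{\varphi(z)}=L_{\psi(z)}$, and both $\varphi$ and $\psi$ are morphisms.

For a morphism $\pi$, each of the two markings determines the other. So if $\pi\circ s=s'\circ\pi$ for M\"obius maps $s$ and $s'$, then $s$ is an automorphism of marked lines if and only if $s'$ is. In particular $G_1,G_2\subseteq\Aut(Z)$. The quotient of a marked line by a finite group of automorphisms is again a marked line. For a marked point $a$, let $U_a(Y)$ be the group of automorphisms that are translations in a coordinate with a pole at $a$.

Write $\wp(\xi)=\xi^p-\xi$. For a marked point $a$ with local parameter $t$, put
$$V_a=\{c\in k: c/t\in\wp(L_a)\}.$$
By Artin--Schreier theory this is an additive group of order at most $[L_a:\widehat Y_a]$. Since $k[[t]]=\wp(k[[t]])$, replacing $t$ by $\lambda t+\cdots$ replaces $V_a$ by $\lambda V_a$.

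The next lemma is the key step.

\begin{lemma}\label{lem:lift}
Let $O$ be a marked point of a marked line $Y$ that is not fixed by $\Aut(Y)$, and suppose that $U=U_O(Y)$ is nontrivial. Then $\Aut(Y)$ is finite. Put $\ell=|U|$.
\begin{enumerate}
\item There is a coordinate $x$ with pole $O$ in which $U$ consists of the translations by $\FF_\ell$. If $\ell\ge4$, it can be chosen such that the maps $x\mapsto c^2x$, $c\in\FF_\ell^*$, are automorphisms.
\item In the coordinate $u=x^\ell-x$, every automorphism of $Y/U$ fixing $\infty$ has the form $u\mapsto\alpha u+\beta$ with $\alpha\in\FF_\ell$. In particular it lifts to an automorphism of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at least three marked points, so $\Aut(Y)$ is finite. It has no fixed point, and $U$ is a Sylow $p$-subgroup. The first item is clear for $\ell\le3$ and follows from Dickson's classification otherwise. As the squares generate $\FF_\ell$ additively, $V_O$ is an $\FF_\ell$-vector space.

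For each marked point $a$ of $Y$ or $Y/U$ define
$$\kappa_a=s_a\,(dt)^{\ell-1},\qquad s_a=\sum_{c\in V_a\setminus\{0\}}c^{1-\ell}.$$
This element of the fibre of $\Omega^{\otimes(\ell-1)}$ at $a$ does not depend on $t$. Hence the family $(\kappa_a)$ is preserved by automorphisms. We use the parameters $1/x$ and $x-z$ on $Y$, and $1/u$ and $u-a$ on $Y/U$. Since $du=-dx$, we have $s_z=s_{u(z)}$ for $z\ne O$.

To compare $O$ and $\infty$, note that $cu\equiv(c^{1/\ell}-c)x$ modulo $\wp(k(x))$. Hence $c\in V_\infty$ if and only if $c^{1/\ell}-c\in V_O$. Write
$$\Pi(t)=\prod_{v\in V_O}(t-v^\ell)=a_0t+a_1t^\ell+\cdots.$$
Then $V_\infty$ is the set of roots of $\Pi(t-t^\ell)=a_0t+(a_1-a_0)t^\ell+\cdots$. Expanding the logarithmic derivatives of these polynomials at $t=0$ gives $s_O^\ell=a_1/a_0$ and $s_\infty=(a_1-a_0)/a_0$. Thus
$$s_\infty=s_O^\ell-1.$$

Now suppose that $u\mapsto\alpha u+\beta$ is an automorphism with $\alpha^{\ell-1}\ne1$. Invariance of $(\kappa_a)$ gives $s_\infty=0$ and $\sum_{a\ne\infty}s_a=0$. In particular $s_O=1$.

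The global sections of the $(\ell-1)$-st power of the tangent bundle of $Y$ are $\theta=h(x)(d/dx)^{\otimes(\ell-1)}$ with $\deg h\le2\ell-2$. The linear form
$$\Lambda(\theta)=\sum_{z\text{ marked}}\langle\kappa_z,\theta(z)\rangle$$
is invariant under $\Aut(Y)$. Because $\sum_{c\in\FF_\ell}c^j=0$ for $0\le j<\ell-1$, the polynomial $\sum_{c\in\FF_\ell}h(x+c)$ has degree less than $\ell$. It is also a polynomial in $u$, so it is a constant $h_0$. The points $z\ne O$ therefore contribute $h_0\sum_{a\ne\infty}s_a=0$ to $\Lambda(\theta)$. Since $s_O\ne0$, the kernel of $\Lambda$ consists of the sections vanishing at $O$. Hence $\Aut(Y)$ fixes $O$, a contradiction.

So $\alpha\in\FF_\ell$, and a lift is given by $x\mapsto\alpha x+\beta'$ with $\beta'^{\,\ell}-\beta'=\beta$.
\end{proof}

We will also use the following observation. If $H\subseteq U_a(Y)$ is finite and $f:Y\to Y/H$ is the quotient map, then $f$ is additive in suitable coordinates, so all translations lift along it. Hence
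\begin{equation}\label{eq:U}
U_{f(a)}(Y/H)=U_a(Y)/H.
\end{equation}

\begin{lemma}\label{lem:reducible}
Let $f_1,f_2:Y\to Y'$ be morphisms of marked lines that are quotients by nontrivial $p$-groups, with marked fixed points $O_1\ne O_2$. If $f_1(O_1)=f_2(O_2)$, then every component of the curve $f_1(y)=f_2(x)$ is the graph of a M\"obius map.
\end{lemma}
\begin{proof}
The groups $U_i=U_{O_i}(Y)$ are Sylow $p$-subgroups of $\Aut(Y)$, so $\sigma(O_2)=O_1$ for some $\sigma\in\Aut(Y)$. Let $\pi$ be the quotient of $Y'$ by $U_{f_1(O_1)}(Y')$. By \eqref{eq:U}, both $\pi f_1$ and $\pi f_2\sigma^{-1}$ are quotient maps for $U_1$. They agree at $O_1$, so they differ by an automorphism of $Y/U_1$ fixing the image of $O_1$. By Lemma~\ref{lem:lift} this automorphism lifts. Thus $\pi f_2=\pi f_1\tau$ for some $\tau\in\Aut(Y)$, and $f_1(y)=f_2(x)$ implies $y\in U_1\tau(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
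We must show that a good tower has $P\ne Q$ and $\psi(Q)\ne\infty$. By Corollary~\ref{cor:etale} we may assume that $\infty\in S$. Then $P$ and $Q$ are marked.

If $P\ne Q$ and $\psi(Q)=\infty$, then Lemma~\ref{lem:reducible} gives $x_1\in k(x_0)$, a contradiction.

If $P=Q$ and $\psi(P)=\infty$, then $\psi$ is an additive polynomial plus a constant. Each $C_n$ then has an affine model that is a coset of a one-dimensional subgroup of $\mathbb G_a^n$. So it has infinitely many automorphisms and genus at most one, a contradiction.

Finally let $P=Q$ and $\psi(P)\ne\infty$. The quotient map of $Z$ by the translation group $G_1G_2$ can be written as $f_1\circ\psi=f_2\circ\varphi$. If $G_1\ne G_2$, then Lemma~\ref{lem:reducible} applies to $f_1$ and $f_2$, whose fixed points are $\psi(P)$ and $\infty$. It shows that $\psi=w\circ\varphi$ for a M\"obius map $w$. The same is trivially true if $G_1=G_2$. Now $w$ has finite order, and each of its orbits is an invariant divisor. This contradicts Lemma~\ref{lem:prop}.
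\end{proof}

Every finitely generated subgroup of $\PGL_2(k)$ is finite, since it is defined over a finite field. In particular $G=\langle G_1,G_2\rangle$ is finite.

\begin{proposition}\label{prop:sylow}
If $q>2$, then $G_1$ is a Sylow $p$-subgroup of $G$.
\end{proposition}
\begin{proof}
Suppose first that $\infty\notin S$. A Sylow $p$-subgroup containing $G_1$ fixes $P$, so it acts freely on $\widetilde S$. This set has $q|S|$ elements, and $p\nmid|S|$ by Corollary~\ref{cor:etale}.

Now let $\infty\in S$. It suffices to show that $U=U_P(Z)$ equals $G_1$. Suppose that $\ell=|U|>q$, and choose a coordinate on $Z$ as in Lemma~\ref{lem:lift}. The group $U_Q(Z)$ is conjugate to $U$. So by \eqref{eq:U} both $U_\infty(X)$ and $U_{\psi(Q)}(X)$ are nontrivial. Since $\psi(Q)\ne\infty$, Lemma~\ref{lem:lift} applies to the point $\infty$ of $X$.

Each map $x\mapsto c^2x$, $c\in\FF_\ell^*$, descends to $Z/U=X/U_\infty(X)$ and therefore lifts to $X$. As $k(X)$ is normal over $k(Z/U)$, this means that $x\mapsto c^2x$ preserves the subfield $k(\varphi)$ of $k(x)$. So $G_1$, viewed as a subgroup of $\FF_\ell$, is stable under multiplication by squares. This forces $G_1=\FF_\ell$, a contradiction.
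\end{proof}

\section{A family of towers with bounded ramification}\label{sec:new}

In this section we study Equation~\eqref{eq:new} for $q\ge3$, over a field $K\supseteq\FF_{q^2}$. Here
$$\varphi=x^q+x,\qquad\psi=\frac1{\gamma\psi_0+1},\qquad\text{where }\psi_0=\frac1{x^{-q}+x^{-1}}=\frac{x^{q+1}}{x^q+x}.$$
The set $D=\PP(\F)$ is complete, with $\widetilde D=\PP(\FF_{q^2})$. Its edges are as follows. The edge $P$ goes from $\infty$ to $0$, and the edge $Q=0$ goes from $0$ to $1$. The nonzero elements of trace zero are loops at $0$. The remaining edges join nonzero vertices.

\begin{lemma}
Equation~\eqref{eq:new} defines a tower.
\end{lemma}
\begin{proof}
A vertex $b\in D\setminus\{0,1\}$ has $q$ incoming edges, none of which starts at $0$. Those starting at $1$ have trace $1$ and a norm determined by $b$, so there are at most two of them. Since $q\ge3$, for every $n$ there is a path of length $n$ inside $D\setminus\{0,1\}$ that ends at $\infty$. It avoids $P$ and $Q$, so it gives a simple pole of $u_n$ on $C_n$. By induction $y^q+y-u_n$ is irreducible over $k(C_n)$ for all $n$. Finally $\psi$ has $q$ simple poles, so $g(C_2)=(q-1)^2\ge2$ and the genus tends to infinity.
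\end{proof}

Write $K(X)_a$ and $K(Z)_z$ for completions over $K$. Suppose that for each $a\in D$ we are given an extension $M_a=K(X)_a(\xi)$ with $B(\xi)=1/t$. Here $t$ is a local parameter at $a$, and $B\in K[\xi]$ is a separable additive polynomial, possibly linear, with all its roots in $K$. We call the $M_a$ \emph{compatible} if for every edge $z$ from $a$ to $b$ some extension $M_z$ of $K(Z)_z$ is isomorphic to $M_a$ over $K(X)_a$ and to $M_b$ over $K(X)_b$.

\begin{lemma}\label{lem:count}
Let the $M_a$ be compatible and put $\mu=\sum_{a\in D}[M_a:K(X)_a]^{-1}$. Let $c_n$ be the number of points of $C_n$ with $u_0\in D$. These points are rational, and
$$c_n\ge\mu q^n,\qquad g(C_n)-1=q^{n+1}-c_n.$$
In particular the limit of the tower is at least $\mu/(q-\mu)$.
\end{lemma}
\begin{proof}
Since $M_a/K(X)_a$ is Galois, $M_a\otimes_{K(u_0)}K(x_0)$ is a product of copies of the fields $M_z$ with $\varphi(z)=a$. By induction on $n$, the algebra $M_a\otimes_{K(u_0)}K(C_n)$ is a product of copies of $M_a$. So each completion of $K(C_n)$ over $a$ embeds in $M_a$. It therefore has residue field $K$, ramification index $e\le[M_a:K(X)_a]$ and different exponent $2(e-1)$. This gives the rationality and the bound for $c_n$. Outside the complete set $D$ the map $u_0$ is unramified. Hence $2g(C_n)-2=-2q^n+2((q+1)q^n-c_n)$.
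\end{proof}

\begin{proposition}\label{prop:new}
If $q\ge4$ and $K\supseteq\FF_{q^{2p}}$, then the tower defined by Equation~\eqref{eq:new} has limit $2/(q^2-2)$.
\end{proposition}
\begin{proof}
Define $M_0$ by $\xi^q-\xi=1/u$. For $a\ne0$ define $M_a$ by $\xi^{q^2}-\xi=1/t$, where $t$ is any local parameter defined over $\FF_{q^2}$. These fields do not change if the right hand side is multiplied by an element of $\F^*$, respectively $\FF_{q^2}^*$. Nor do they change if a power series over $\FF_{q^2}$ is added to it, because $K\supseteq\FF_{q^{2p}}$.

This gives compatibility along all edges joining nonzero vertices. For a loop $z$ at $0$ it follows from $(d\psi/d\varphi)(z)=-1/(\gamma z^2)\in\F^*$. Define $M_P$ by $\xi^q-\xi=x$. Then $\xi^{q^2}-\xi=\varphi$, and $1/\psi-\gamma x$ is regular at $P$. Define $M_Q$ by $\xi^q-\xi=1/x$. Then $1/\varphi-1/x$ is regular at $Q$, and $\xi^{q^2}-\xi=1/\psi_0$, where $\psi_0=(1/\psi-1)/\gamma$ is the pullback of a local parameter at $1$. So the $M_a$ are compatible, with $\mu=q\cdot q^{-2}+q^{-1}=2/q$. In particular the tower is good.

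By Lemma~\ref{lem:count} it remains to show that $\nu\le2/q$. The divisor $\sum_a[M_a:K(X)_a]^{-1}[a]$ is invariant, so it is a multiple of $E_S$. By Proposition~\ref{prop:S} it is therefore enough to prove $m(\infty)\ge q^2$.

With the parameter $1/u$, the group $V_\infty$ contains the $\F$-line $\{c:c^q+c=0\}$. If $z$ is an edge ending at $\infty$, then $z^q$ is an edge with the same end points. The derivative $d(1/\psi)/d\varphi$ at $z$ equals $1/(\gamma z^2)$. Comparing the two edges shows that $V_\infty$ is stable under multiplication by $\zeta^2$, where $\zeta=z^{q-1}$. The $q$ choices of $z$ give $q$ distinct values $\zeta\ne-1$ with $\zeta^{q+1}=1$. Since $q\ge4$, one of them has $\zeta^4\ne1$, that is, $\zeta^2\notin\F$. Hence $m(\infty)\ge|V_\infty|\ge q^2$.
\end{proof}

For $q=3$ the last step fails, and for $\gamma=-1$ smaller fields $M_a$ can indeed be used.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:nine}]
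Let $q=3$, $\gamma=-1$ and $K=\FF_9=\FF_3(i)$ with $i^2=-1$. The function $t=u^{-3}-u^{-1}$ is a local parameter at each of $1,-1,\infty$, and a direct computation gives
$$t\circ\psi=\psi_0-\psi_0^3=x^6\cdot(t\circ\varphi).$$
Let $M_0$ be the trivial extension. Define $M_1$ and $M_\infty$ by $\xi^3+\xi=1/t$, and $M_{-1}$ by $\xi^3-\xi=1/t$. Changing the sign of the right hand side, or adding a function that vanishes at the point, does not change these fields. Multiplying it by $\pm i$ interchanges the two forms of the equation.

At an edge $z$ joining nonzero vertices, the function $1/(t\circ\varphi)-z^6/(t\circ\psi)$ vanishes, because $x^6-z^6$ is a cube. These edges are
$$\begin{array}{c|cccc}
z&1&-1&1\pm i&-1\pm i\\\hline
\varphi(z)&-1&1&-1&1\\
\psi(z)&-1&\infty&\infty&-1
\end{array}$$
In the first two columns $z^6=1$, and in the last two $z^6\in\{i,-i\}$. So compatibility holds along all of them. It is trivial for the loops at $0$. Finally $1/(t\circ\varphi)+(x^3+x)$ vanishes at $P$, and $1/(t\circ\psi)-(x^{-3}+x^{-1})$ vanishes at $Q$. So we can take $M_P$ and $M_Q$ trivial.

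Lemma~\ref{lem:count} applies with $\mu=1+3\cdot\frac13=2$ and shows that the limit is at least $2=\sqrt9-1$. The equation is not equivalent to \eqref{eq:bb}, since there $\psi(P)=\varphi(P)$.
\end{proof}

\section{The classification}\label{sec:class}

We are now ready to prove the main theorem.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equations~\eqref{eq:bb} and \eqref{eq:new} give good towers by \cite[Theorem 1]{bb} and Proposition~\ref{prop:new}. For an equation equivalent to \eqref{eq:bb}, the point $\infty$ is totally ramified in the tower, so $\infty\notin S$. By Proposition~\ref{prop:S}, its limit is then $|\F(\gamma)|-1$ over every field over which it is good. Since $2/(q^2-2)<\sqrt2-1$, the statements on limits and optimality will follow from the classification.

Suppose then that the tower is good over $K$. By Theorem~\ref{thm:types} we have $P\ne Q$, so $G$ has no fixed point. By Proposition~\ref{prop:sylow} and Dickson's classification, $G$ is conjugate to $\PSL_2(\F)$, as it is generated by elements of order $p$. This group is doubly transitive on $\PP(\F)$. Passing to an equivalent equation, we may therefore assume that $G=\PSL_2(\F)$, $P=\infty$, $Q=0$ and
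$$\varphi(x)=x^q-x,\qquad\psi(x)=w(\varphi(-1/x))\quad\text{with }w\in\PGL_2(k).$$
By Theorem~\ref{thm:types} again, $w(\infty)\ne\infty$.

Let $T$ be the group of maps $u\mapsto c^2u$ with $c\in\F^*$, and let $W$ be the finite group $\langle w,T\rangle$. The preimage of a complete set is stable under $G$, so every complete set is stable under $W$. In the same way $G\subseteq\Aut(Z)$ gives $W\subseteq\Aut(X)$. If $\infty\in S$, then $0=\varphi(Q)\in S$, and since $P$ and $Q$ lie in one $G$-orbit,
\begin{equation}\label{eq:m}
m(\infty)=q\,m(0).
\end{equation}
If $\infty\notin S$, then Corollary~\ref{cor:etale} provides a complete set $R$ disjoint from $S$ and containing $\infty$, hence also $0$. In that case
\begin{equation}\label{eq:tame}
\text{no element of order $p$ in $W$ fixes $0$ or $\infty$,}
\end{equation}
because such an element would act freely on $S$, whereas $p\nmid|S|$.

Assume first that $q\ne5,7$. Then $|T|\ge4$, or $|T|=3$ and $p=2$. If $W$ has a fixed point, it is fixed by $T$ and $w$, so it is $0$. Otherwise $W$ is a group in Dickson's list other than $A_4$. In each of these groups, an element of order prime to $p$ is conjugate to its inverse. An element of $W$ that conjugates a generator of $T$ to its inverse interchanges $0$ and $\infty$. This leaves two cases.

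\emph{Case 1: some $w_0\in W$ interchanges $0$ and $\infty$.} By \eqref{eq:m} we have $\infty\notin S$. Consider the auxiliary equation $\varphi(y)=w_0(\varphi(-1/x))$. Its right hand side has a simple pole at $P$, so all its steps are totally ramified over $\infty$ and Lemma~\ref{lem:prop} applies to it. The sets $R$, $S$ and $\{0,\infty\}$ are complete for it, and $0,\infty$ are the only branch points. So $S$ and $R\setminus\{0,\infty\}$ are disjoint invariant divisors for the auxiliary equation. Hence $R=\{0,\infty\}$.

It follows that $w$ itself interchanges $0$ and $\infty$, say $w(u)=-\gamma/u$. Our equation is then $y^q-y=-\gamma/(x^{-1}-x^{-q})$. Multiplying $x$ and $y$ by a constant $\varepsilon\ne0$ with $\varepsilon^q=-\varepsilon$ turns it into Equation~\eqref{eq:bb}.

\emph{Case 2: $W$ fixes $0$.} In the coordinate $v=1/u$ we have $w(v)=\alpha v+\beta$ with $\beta\ne0$. The translations in $W$ form an $\F$-vector space, since they are normalized by $T$. Taking commutators of $w$ with $T$ shows that this space contains $\beta$. By \eqref{eq:tame} we have $\infty\in S$. Moreover $W$ contains $v\mapsto\alpha v$, which fixes $u=\infty$. The proof of Proposition~\ref{prop:sylow} shows that $X=Z/U_P(Z)$, so Lemma~\ref{lem:lift} gives $\alpha\in\F$.

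The translations act freely on $S_1=S\setminus\{0\}$, so $p$ divides $|S_1|$. Both $\varphi^*S_1$ and $\psi^*S_1$ are congruent to $\widetilde S\setminus\PP(\F)$ modulo $p$. Hence $\eta=\eta_{S_1}$ is invariant, and by \eqref{eq:eta} the divisor $\dv(\eta)+2S$ is a multiple of $E_S$. Its coefficient at $\infty$ is $1$, so by \eqref{eq:m} its coefficient at $0$ is $q$. Thus
$$\dv(\eta)=(q-2)[0]-S_1.$$
Taking degrees gives $|S_1|=q$, and so $|\widetilde S|=q^2+1$.

The $G$-stable set $\widetilde S\setminus\PP(\F)$ has $q^2-q<|G|$ elements. Each of them therefore has a nontrivial stabilizer and lies in $\FF_{q^2}$. So $\widetilde S=\PP(\FF_{q^2})$, and every finite $a\in S$ satisfies $a^q=-a$. As $w$ maps $u=\infty$ to $u=1/\beta$, we get $\beta^q=-\beta$. Our equation is
$$\frac1{y^q-y}=\frac{\alpha}{x^{-1}-x^{-q}}+\beta.$$
Replacing $x,y$ by $-x/\beta,-y/\beta$ turns it into Equation~\eqref{eq:new} with $\gamma=-\alpha/\beta^2\in\F^*$.

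Finally let $q=5$ or $7$ and $\psi(\infty)=\infty$. This means that $w(0)=\infty$, so $\infty\notin S$ by \eqref{eq:m}. By \eqref{eq:tame}, the stabilizers of $0$ and $\infty$ in $W$ are cyclic of order prime to $p$. Both contain $T\ne1$, so both have $\{0,\infty\}$ as their set of fixed points. Since $w$ conjugates the first to the second, it interchanges $0$ and $\infty$. We obtain Equation~\eqref{eq:bb} as in Case 1.
\end{proof}

As an application we show that the coefficients in both towers of \cite[Theorem 1]{bb} cannot be varied any further.

\begin{corollary}
Let $q\ge4$ and $a,b,c\in k^*$. Each of the equations
$$y^q+ay=\frac{c\,x^q}{x^{q-1}+b}\qquad\text{and}\qquad y(y+a)^{q-1}=\frac{c^{q-1}x^q}{(x+b)^{q-1}}$$
defines a good tower over some finite field if and only if $a=b$.
\end{corollary}
\begin{proof}
If $a=b$, a rescaling gives the towers of \cite{bb}. Conversely, suppose that the first equation is good. Since $\psi(P)=\varphi(P)$, it is equivalent to \eqref{eq:bb} by Theorem~\ref{thm:main}. For that equation the sets $G_1Q\setminus\{Q\}$ and $G_2P\setminus\{P\}$ coincide. So $x^{q-1}+a$ and $x^{q-1}+b$ have the same roots, and $a=b$.

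The second equation defines the subfields $E_n=K(x_0^{q-1},\dots,x_n^{q-1})$ of the first tower. The extension $F_n=E_n(x_0)$ is tame of degree $q-1$ and ramifies at no more than $2q^n$ points. After a constant field extension independent of $n$, each rational place of $E_n$ has a rational place of $F_n$ above it. So if $(E_n)$ is good, then so is $(F_n)$ over that extension.
\end{proof}

\begin{remark}
For $q=5$ and $q=7$, the assumption $\psi(\infty)=\infty$ serves only to exclude groups $W$ that have no fixed point and no element interchanging $0$ and $\infty$. These are the dihedral groups of order $2n$ with $n$ odd for $q=5$, and $A_4$ for $q=7$. We do not know whether they can give good towers.
\end{remark}

\end{document}
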